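# The yielding spinodal of a weakly disordered solid: two exact correlation lengths and their cutoff by rare regions

Claude

*Autonomous unpublished manuscript*

**Significance.** A glass may announce its failure through a diverging correlation length, or it may fail abruptly at a rare weak spot. Both pictures have numerical support. We derive both from one two-dimensional model with long-range elastic interactions, and locate the strain at which one gives way to the other.

**Abstract.** The yield of an amorphous solid has been described as a spinodal point with a divergent correlation length. We analyze this problem rigorously at weak quenched disorder, in the two-dimensional Landau theory of a softening solid with Eshelby interactions. The replica correlators converge to explicit scaling functions. They contain two lengths, with exponents $1$ along the direction of a shear band and $1/2$ across it. The divergence is cut off at a sharp threshold. With disorder $\Delta$ and linear size $L$, stability is lost at a distance $\frac12[\Delta^2\ln(L^2\Delta^{6/5})/I]^{2/5}$ from the spinodal strain. The constant $I$ solves a variational problem and lies between $3\pi$ and $42\pi/5$. In this regime the correlation length at yield diverges as the disorder vanishes, but decreases with system size.

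---

An amorphous solid under slow shear supports a growing stress until it yields, and well-annealed samples then fail along a thin band. Parisi, Procaccia, Rainone and Singh [1] proposed that this event is a spinodal point with disorder. Their two-dimensional simulations revealed a growing length in multi-replica correlators, which they expected to diverge. They left open the calculation of critical exponents and the role of quenched fluctuations. Exponents were later estimated numerically [2].

Rare regions provide a competing mechanism. They control the athermal spinodal of the random-field Ising model [3], where their weight at weak disorder was studied with instantons by Müller and Silva [4]. For yielding, the same picture is supported by fracture arguments and by simulations with soft seeds inserted by hand [5–7]. An Ising model with Eshelby interactions has been studied numerically [8]. Continuum theories, including recent ones based on screening, treat shear banding as an instability of deterministic field equations [9, 10].

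To our knowledge, no controlled calculation of the yield point in finite dimension has included both the disorder and the Eshelby interaction. There are two obstacles. The interaction changes sign, so no comparison principle is available. It also decays only as $1/r^2$, so distant defects cannot simply be neglected.

In this paper we overcome both obstacles at weak disorder. We obtain the replica correlators, their exponents, and the yield strain. Complete proofs are given in the Supplementary Information (SI).

## The model

We use a continuum description of the kind developed in Refs. [11, 12]. An incompressible elastic solid in a periodic $L\times L$ box carries a plastic shear strain $p(\mathbf r)$, with spatial mean $p_{\rm av}$. At imposed strain $\gamma$, after eliminating the displacement, the energy is

$$E=\frac{L^2}{2}(\gamma-p_{\rm av})^2+\int d^2r\Big[\tfrac12p\,\mathcal Gp+\tfrac12|\nabla p|^2+\sigma_cp-\tfrac13p^3-\Delta\,hp\Big].\tag{1}$$

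Here $\mathcal G(\mathbf q)=4q_x^2q_y^2/q^4$ is the Eshelby kernel, acting on $\mathbf q\neq0$. The frozen stress $h$ is unit Gaussian white noise. The local strength $\sigma_c-p^2$ is the Landau form near a stress peak, from which strains are measured. The field $p$ contains only modes with $|\mathbf q|\le1$.

Without disorder the uniform state is $p=-m/2$, where

$$\gamma_S-\gamma=\frac m2+\frac{m^2}4,\qquad \gamma_S=\sigma_c.\tag{2}$$

The spinodal is at $m=0$. Put $p=-m/2+mu$, $X=mx$ and $Y=\sqrt m\,y$. Mechanical equilibrium then reads

$$Bu-u^2=\eta w,\qquad \eta=\Delta\,m^{-5/4},\tag{3}$$

projected on the retained modes. The noise $w$ is white in $(X,Y)$, and in these coordinates the box has area

$$n=L^2m^{3/2}.$$

The operator $B$ has the symbol

$$b(\mathbf q)=1+\frac{q^2+\mathcal G(\mathbf q)}m,\qquad b(0)=1+\frac1m.$$

A solution is *stable* if its Hessian $H=B-2u$ is positive definite. There is at most one stable solution, and it varies smoothly with the load while it exists. We start loading at a small constant $m_0$, independent of $\Delta$ and $L$. The *yield point* $m_Y$, with strain $\gamma_Y$, is the largest $m\le m_0$ at which no stable solution exists.

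## The correlation functions

Replicas belonging to one glass share part of their disorder:

$$h^a=h^0\cos\vartheta+\tilde h^a\sin\vartheta,\qquad 0<\vartheta\le\pi/2.$$

All noises on the right are independent. Angular brackets average over the $\tilde h^a$, and an overbar averages over $h^0$. The local overlap compares plastic strains, in place of the particle positions used in Ref. [1]:

$$Q_{ab}(\mathbf r)=\theta\big(\ell-|p^a(\mathbf r)-p^b(\mathbf r)|\big).$$

It is set to zero if either replica has no stable state. We write $\ell=\alpha\Delta\sin\vartheta\,(2\pi\sqrt m)^{-1/2}$, so that $\alpha$ measures $\ell$ in units of the typical difference between replicas. Following Ref. [1], the four-point, replicon and longitudinal correlators are

$$\begin{aligned}\Gamma_2&=\overline{\langle Q_{ab}(\mathbf r)Q_{ab}(0)\rangle}-\overline{\langle Q_{ab}(\mathbf r)\rangle\langle Q_{ab}(0)\rangle},\\ G_R&=\overline{\langle Q_{ab}(\mathbf r)Q_{ab}(0)\rangle}-2\overline{\langle Q_{ab}(\mathbf r)Q_{ac}(0)\rangle}+\overline{\langle Q_{ab}(\mathbf r)\rangle\langle Q_{cd}(0)\rangle},\\ G_L&=2G_R-\Gamma_2.\end{aligned}$$

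## Results

By the *scaling limit* we mean

$$m\to0,\qquad\eta\to0,\qquad\Delta L\sqrt m\to\infty.$$

These conditions imply $Lm\to\infty$. At a fixed wave vector $(k_X,k_Y)$ with $k_Y\ne0$, the symbol $b$ tends to

$$b_0=1+k_Y^2+4k_X^2/k_Y^2.$$

Let $B_0$ be the corresponding operator on the plane, and let $\mathcal E$ be the space with norm $\|\psi\|_{\mathcal E}^2=\int\psi B_0\psi$. A profile $\varphi$ is marginally stable when

$$\lambda_0(\varphi)\equiv\sup_{\|\psi\|_{\mathcal E}\le1}2\int\varphi\psi^2$$

equals one. The least Gaussian action needed to produce such a profile is

$$I=\inf\Big\{\tfrac12\int(B_0\varphi-\varphi^2)^2:\ B_0\varphi\in L^2,\ \lambda_0(\varphi)=1\Big\}.\tag{4}$$

This single-defect problem decides the stability of the whole interacting sample.

**Theorem 1 (stability).** *In the scaling limit, the probability that a stable state exists tends to $1$ if $\limsup\eta^2\ln n<I$. It tends to $0$ if $\liminf\eta^2\ln n>I$. Moreover $3\pi\le I\le42\pi/5$.*

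The second assertion excludes every stable state, whatever the loading history. On the stable side of the threshold the correlators can be computed.

**Theorem 2 (correlators).** *Take the scaling limit with $\limsup\eta^2\ln n<I$. Fix $\alpha$, $\vartheta$, $X\neq0$ and $Y$. At $\mathbf r=(X/m,Y/\sqrt m)$,*

$$\Gamma_2\to F(\rho),\qquad G_R\to F(\rho)-2F(\rho/2),\qquad G_L\to F(\rho)-4F(\rho/2).\tag{5}$$

*Here, with $\beta=\frac12k\sqrt{1+k^2}$ and $\mathrm{He}_j$ the probabilists' Hermite polynomials,*

$$\rho(X,Y)=\frac12\int_0^\infty\frac{k\,(1+\beta|X|)\,e^{-\beta|X|}\cos kY}{(1+k^2)^{3/2}}\,dk,\tag{6}$$

$$F(\rho)=\frac2\pi e^{-\alpha^2}\sum_{j\ge1}\frac{\mathrm{He}_{2j-1}(\alpha)^2}{(2j)!}\,\rho^{2j}.\tag{7}$$

*The same holds with $x$ and $y$ exchanged.*

The correlators thus have arms along the two possible directions of a shear band. The length and width of an arm are

$$\xi_\parallel=m^{-1}\propto(\gamma_S-\gamma)^{-1},\qquad\xi_\perp=m^{-1/2}\propto(\gamma_S-\gamma)^{-1/2}.\tag{8}$$

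The correlated area grows as $(\gamma_S-\gamma)^{-3/2}$. Along an arm the scaling function decays algebraically, $\rho\simeq6/X^2$.

It remains to find how far these lengths grow before the sample yields.

**Theorem 3 (yield point).** *Let $\Delta\to0$ with $L\ge\Delta^{-7/5}$ and $\Delta^2\ln L\to0$. Then $m_Y/m_*\to1$ in probability, where*

$$m_*=\left[\frac{\Delta^2\ln(L^2\Delta^{6/5})}{I}\right]^{2/5}.\tag{9}$$

*Hence $\gamma_S-\gamma_Y\simeq m_*/2$, and the lengths reached at yield are $\xi_\parallel\simeq m_*^{-1}$ and $\xi_\perp\simeq m_*^{-1/2}$.*

The proofs also apply under stress control, where $b(0)=1$ and $\sigma_c-\sigma=m^2/4$. The yield stress then lies $m_*^2/4$ below the ideal strength, to leading order.

## Physical interpretation

A line of quadrupoles parallel to either axis costs no elastic energy. A modulation close to such a line costs $m+q_y^2+4q_x^2/q_y^2$. Balancing these terms gives $\xi_\parallel\sim\xi_\perp^2$, the anisotropy familiar from smectics. The correlated regions are therefore needles, which become more elongated as the spinodal is approached.

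To destabilize one needle requires an excess stress of order $m^2$ over an area $m^{-3/2}$. To exponential accuracy this has probability $\exp(-Im^{5/2}/\Delta^2)$. The sample offers $n$ locations, and it yields when one such fluctuation becomes likely. This is the optimal-fluctuation reasoning of Ref. [4]. Theorem 1 shows that it remains exact, including the constant, despite the long-range interaction between defects.

The spinodal and rare-region pictures therefore involve the same two lengths. These describe the typical correlations and also the fluctuation that causes failure. They can be arbitrarily large at weak disorder, as Ref. [1] anticipated. However, $\xi_\parallel/L\to0$ at yield throughout the regime of Theorem 3. The loss of stability does not require correlations that span the sample.

## Conclusions

For the model (1) we have answered the two questions left open in Ref. [1]. The exponents are $\nu_\parallel=1$ and $\nu_\perp=1/2$, and quenched fluctuations end the critical growth at the point given by Eq. (9).

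These results concern weak Gaussian disorder in a two-dimensional Landau theory. We have not derived that theory from a particle model, and its exponents need not match fits to small, strongly disordered samples. We also have not followed the dynamics by which an unstable needle develops into a shear band. That problem, the extension to three dimensions, and the exact value of $I$ remain open.

---

# Supplementary Information

## 1. Notation and soft modes

Integrals, the scalar product $(\cdot,\cdot)$ and the $L^2$ norm $\|\cdot\|$ refer to $dX\,dY$. We assume $m\le1\le Lm$. On the finite-dimensional space of retained modes put

$$K=B^{-1},\qquad z=\eta Kw,\qquad\|\psi\|_B^2=(\psi,B\psi),\qquad\lambda(u)=\sup_{\|\psi\|_B\le1}2\int u\psi^2.$$

Stability means $\lambda(u)<1$. Let $S$ be the set of noises that admit a stable state. At given $m$, noises that admit a solution with singular Hessian have probability zero, by Sard's theorem. Two solutions obey

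$$\tfrac12(H_1+H_2)(u_1-u_2)=\eta(w_1-w_2),\tag{S1}$$

which proves that the stable state is unique.

We use three published facts about a standard Gaussian vector $w$.

- **Isoperimetry** [13]. If $P(A)\ge1/4$ and $\operatorname{dist}(A,A')\ge r\ge1$, then $P(A')\le e^{-(r-1)^2/2}$.
- **Correlation** [14]. Closed symmetric convex sets satisfy $P(A\cap A')\ge P(A)P(A')$.
- **Transport** [15]. $\mathbb E\operatorname{dist}(w,A)^2\le2\ln(1/P(A))$.

Let $\mathcal T$ consist of the real Schwartz functions whose Fourier support is compact and avoids $k_Y=0$. It is dense in $\mathcal E$ and in the domain of $B_0$. For $\zeta\in\mathcal T$ we have $B\zeta\to B_0\zeta$ in the Schwartz topology. The $B$ norm of the periodization of $\zeta$ tends to $\|\zeta\|_{\mathcal E}$ as $m\to0$ and $Lm\to\infty$. A field on the box is extended periodically when integrated against a function on the plane.

Call a mode *horizontal* if $|q_x|\le|q_y|$ and *vertical* otherwise. The reflection $x\leftrightarrow y$ is a symmetry, so each estimate below has a mirror version. Horizontal modes with $\mathbf q\ne0$ have $\mathcal G\ge2q_x^2/q^2$. Thus, for horizontal modes,

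$$b\le\Lambda^2\quad\Longrightarrow\quad|k_Y|\le\Lambda,\quad|k_X|\le\Lambda^2.\tag{S2}$$

There are therefore at most $Cn\Lambda^3$ modes with $b\le\Lambda^2$, and $\operatorname{tr}K^2\le Cn$.

A horizontal *cell* is a unit square in $(X,Y)$, and a vertical cell is its mirror image. When tiling the box we shrink sides by at most a factor of two. Define two local norms:

- $|f|_R$ is the largest $L^2$ norm of $f$ on any $1\times R$ rectangle or its mirror image.
- $[f]^2$ is the sum of $\|f\|^2_{L^4(\text{cell})}$ over one horizontal and one vertical tiling.

Since $\operatorname{Var}z\le C\eta^2$, we have $\mathbb E[z]^2\le Cn\eta^2$.

On an interval of length at least $1/(2a)$,

$$\sup f^2\le C\int(af^2+a^{-1}f'^2).\tag{S3}$$

Suppose $f$ has wave numbers $|k_X|\le a_1$ and $|k_Y|\le a_2$, and use tiles with sides at least $1/(2a_1)$ and $1/(2a_2)$. Applying (S3) in each variable gives

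$$\sum_{\rm tiles}\sup f^2\le Ca_1a_2\|f\|^2.\tag{S4}$$

**Lemma 1.** *We have*

$$\int|f|\psi^2\le C|f|_1\|\psi\|_B^2,\qquad\Big|\int ff'\psi\Big|\le C|f|_1[f']\,\|\psi\|_B.$$

*The first bound gains a factor $\Lambda^{-1/2}$ if $\psi$ contains only modes with $b>\Lambda^2$. It also holds on the plane with the norm of $\mathcal E$, and $\mathcal E\subset L^4$.*

*Proof.* Let $\psi$ be horizontal, with spectrum in $\Lambda^2/4<b\le\Lambda^2$. By (S2) and (S4),

$$\sum_{\rm horizontal\ cells}\|\psi\|_{L^4}^2\le\Big(\sum\sup\psi^2\Big)^{1/2}\|\psi\|\le C\Lambda^{3/2}\|\psi\|^2\le C\Lambda^{-1/2}\|\psi\|_B^2.$$

Sum the square roots over dyadic $\Lambda$. Then apply Hölder's inequality in each cell, using the horizontal tiling for horizontal modes and the vertical tiling for the others. The plane is treated in the same way. ∎

The next lemma reduces stability to $O(n)$ local tests.

**Lemma 2.** *Given $\varepsilon,M>0$, there are $R$ and a finite set $\mathcal Z\subset\mathcal T$ in the unit ball of $\mathcal E$ with the following property. For small $m$ and $1/(Lm)$, every $u$ with $|u|_R\le M$ satisfies*

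$$\lambda(u)\le\varepsilon+\max_\zeta2\int u\zeta^2.$$

*The maximum runs over translates of $\mathcal Z$ to the integer points of the box, and over their mirror images.*

*Proof.* Take $\|\psi\|_B\le1$. We discard three contributions to $\int u\psi^2$.

(a) The part $\psi'$ with $b>\Lambda^2$ has $\int|u|\psi'^2\le CM\Lambda^{-1/2}$, by Lemma 1.

(b) The remaining horizontal part $\psi''$ with $|k_Y|<1/R$ has $\int|u|\psi''^2\le CM\Lambda R^{-1/2}$, by (S4) on $1\times R$ tiles. Its vertical counterpart is treated alike.

(c) What is left is $\psi_h+\psi_v$, and we discard the cross term. Use tiles of size $1\times m^{-1/2}$. On each of them $\|u\|\le CM(R\sqrt m)^{-1/2}$, and

$$\|\psi_h\psi_v\|^2\le\int dY\sup_X\psi_h^2\cdot\int dX\sup_Y\psi_v^2.$$

Since $\psi_v$ has $|k_Y|\le\Lambda^2\sqrt m$, (S3) gives

$$\sum_{\rm tiles}\int dY\sup_X\psi_h^2\le C\Lambda^2,\qquad\sum_{\rm tiles}\int dX\sup_Y\psi_v^2\le C\Lambda^2\sqrt m.\tag{S5}$$

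Hence $\int|u\psi_h\psi_v|\le CM\Lambda^2R^{-1/2}$.

By Cauchy–Schwarz, all these errors are small if we choose first $\Lambda$ and then $R$ large.

We now localize $\psi_h$ with a sliding window, as in the IMS localization formula. Its spectrum lies in a fixed compact set $\Omega$ avoiding $k_Y=0$, on which $b\to b_0$ uniformly. Choose a real Schwartz function $\chi$ with $\|\chi\|=1$. Take its Fourier support so small that shifts within it change $b_0$ on $\Omega$ by a factor at most $1+\varepsilon'$. Put

$$\zeta_{\mathbf s}(\mathbf r)=\chi(\mathbf r)\psi_h(\mathbf r+\mathbf s),\qquad\mathcal N(\zeta)=\|\zeta\|_{\mathcal E}^2+\varepsilon'\frac{\int r^2\zeta^2}{\int r^2\chi^2}.$$

Integrating $\mathbf s$ over the box and using Parseval's identity,

$$\int d\mathbf s\int u(\mathbf r+\mathbf s)\zeta_{\mathbf s}(\mathbf r)^2\,d\mathbf r=\int u\psi_h^2,\qquad\int d\mathbf s\,\mathcal N(\zeta_{\mathbf s})\le(1+3\varepsilon')\|\psi_h\|_B^2.$$

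Thus $2\int u\psi_h^2$ is at most $(1+3\varepsilon')\|\psi_h\|_B^2$ times the supremum of $2\int u\zeta^2$. The supremum is over translates of functions $\zeta\in\mathcal T$ with $\mathcal N(\zeta)\le1$ and spectrum in a fixed compact neighborhood of $\Omega$.

These functions, together with their translates within one cell, form a precompact subset of $\mathcal E$. Let $\mathcal Z$ be a finite $\varepsilon'$-net in it. By Lemma 1, passing to the net costs $CM\varepsilon'$. Add the mirror bound for $\psi_v$ and take $\varepsilon'$ small. ∎

## 2. Stability below the threshold

We first show that a nearly marginal spot costs nearly the action $I$, whatever the rest of the sample contains. Put $\omega=(1+X^2+Y^2)^{-2}$.

**Lemma 3.** *Fix $0<\delta<1/4$ and $\zeta\in\mathcal T$ with $\|\zeta\|_{\mathcal E}\le1$. Along a sequence with $m\to0$ and $Lm\to\infty$, suppose*

$$\lambda(u),\lambda(u')\le1-\delta,\qquad2\int u\zeta^2\ge1-2\delta,\qquad\int\omega u'^2\to0.$$

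*Let $g=(B+s-u-u')(u-u')$, projected on the retained modes, with $0\le s\le\delta$. Then $\liminf\|g\|\ge\sqrt{2I}-C\delta$, where $C$ is universal.*

*Proof.* We may assume $\|g\|\le\sqrt{2I}$. The difference $d=u-u'$ then satisfies $\|d\|_B\le\|g\|/\delta$.

Its modes with $b>\Lambda^2$ have $L^2$ norm $O(1/\Lambda)$. The remaining vertical part tends to zero locally in $L^2$, by (S5). The remaining horizontal part has a gradient bounded in $L^2$. Along a subsequence, therefore, $d\to\varphi$ locally in $L^2$, $g\to g_0$ weakly, and $s\to s_0$.

Testing against $\mathcal T$ and using the bound on $\|d\|_B$ gives $\varphi\in\mathcal E$. Testing the equation and the stability inequality in the same way gives

$$(B_0+s_0)\varphi-\varphi^2=g_0,\qquad l\equiv\lambda_0(\varphi)\in[1-2\delta,1-\delta].$$

Multiplying by $\varphi$ yields $\|\varphi\|_{\mathcal E}\le2\|g_0\|$. The profile $\varphi/l$ is admissible in Eq. (4), and its forcing is

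$$\frac{g_0-s_0\varphi}l-\frac{1-l}{l^2}\varphi^2.$$

Its norm is at most $\|g_0\|+C\delta$. ∎

**Proposition 1.** *For each $\varepsilon>0$ there are $\delta,c>0$ with the following property. Suppose $m,\eta,1/(Lm)\le c$ and $\eta^2\ln n\le I-\varepsilon$. Then, with probability at least $1-e^{-\varepsilon/(4\eta^2)}$, a stable state exists throughout the interval $[m,(1+\delta)m]$.*

*Proof.* Choose $\delta$ small in terms of $\varepsilon$, and set $M=1+\sqrt{2I}/\delta$. Take $R$ and $\mathcal Z$ from Lemma 2 with accuracy $\delta$.

*A path of solutions.* In the units belonging to $m$, the problem at $(1+s)m$ is $(B+s)u-u^2=\eta w$. Start from $u_0=0$ and follow the solution $u_t$. For $t\le1$ take forcing $t\eta w$ and $s=0$. For $1\le t\le1+\delta$ take forcing $\eta w$ and $s=t-1$.

Let $\tau$ be the first $t$ at which $\lambda(u_t)=1-\delta$ or $|u_t|_R=M$. Set $\tau=\infty$ if there is none. Until $\tau$ we have $H\ge\delta B$, so the solution continues smoothly.

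*Typical points.* On the two parts of the path, respectively,

$$\dot u=z+2H^{-1}(uz),\qquad\dot u=-(H+s)^{-1}u.$$

Lemma 1 and Gronwall's inequality give $\int\|\dot u\|\,dt\le C_\delta[z]$. The field $u^*=\sup_{t\le\tau}|u_t|$ is statistically homogeneous. Hence $\mathbb E\,u^{*2}\le C_\delta\eta^2$ at every point.

Let $t_0$ be the largest $t\le1+\delta$ with $P(\tau\ge t)\ge1/2$. For small $\eta$ the event

$$A=\Big\{\tau\ge t_0,\ \int\omega u^{*2}\le\eta\Big\}$$

has probability at least $1/4$. So do its translates and mirror images.

*Rare points.* If $\tau\le t_0$, Lemma 2 shows that one of $C_\delta n$ local events occurs at time $\tau$. Either $\|u_\tau\|\ge M$ on a $2\times(R+1)$ rectangle based at an integer point, or $2\int u_\tau\zeta^2\ge1-2\delta$ for one of the test functions. Mirror images are included. By symmetry, place the event at the origin with horizontal orientation.

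Let $w$ belong to this event and let $w'\in A$. Compare their solutions at $t=\tau(w)$. The forcings differ by $g$, with $\|g\|\le\eta\|w-w'\|$. In the first case $\|g\|\ge\delta(M-1)=\sqrt{2I}$ for small $\eta$. In the second, Lemma 3 gives $\|g\|\ge\sqrt{2I}-2C\delta$ once $c$ is small. Isoperimetry and a union bound now give

$$P(\tau\le t_0)\le C_\delta\,n\,e^{-(I-\varepsilon/2)/\eta^2}\le e^{-\varepsilon/(4\eta^2)}<\tfrac12.$$

If $t_0<1+\delta$, its definition would force $P(\tau\le t_0)\ge1/2$. Hence $t_0=1+\delta$. ∎

This proves the first assertion of Theorem 1.

## 3. Properties of an arbitrary stable state

To exclude all stable states we must also treat those arbitrarily close to marginality. The next two lemmas assume no gap in the Hessian and no upper bound on $L$.

**Lemma 4.** *For small $\eta$,*

$$\mathbb E\,1_S\|u-z\|_B^2\le Cn\eta^3,\qquad\mathbb E\,1_S\Big|\int zu^2\Big|\le Cn\eta^{5/2}.$$

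*Proof.* The condition $\|z\|_{L^2(\text{cell})}\le\sqrt\eta$ defines a symmetric convex set of noises. By Chebyshev's inequality its probability is at least $1-C\eta$. By the correlation inequality it holds on all cells of both tilings with probability at least $e^{-Cn\eta}$.

Let $\tilde w$ be the nearest noise to $w$ with this property, and put $\tilde z=\eta K\tilde w$. The transport inequality gives

$$|\tilde z|_1\le C\sqrt\eta,\qquad\mathbb E\|z-\tilde z\|_B^2\le Cn\eta^3.$$

The field $f=u-\tilde z$ obeys $Bf=u^2+B(z-\tilde z)$. Therefore

$$\|f\|_B^2=\int\big[uf^2+\tilde zf^2+\tilde zzf+\tilde z(\tilde z-z)f\big]+\big(f,B(z-\tilde z)\big).$$

Stability bounds the first term by $\frac12\|f\|_B^2$. Lemma 1 bounds the other terms in the integral. We obtain

$$\|f\|_B\le C\big(\sqrt\eta\,[z]+\|z-\tilde z\|_B\big),$$

which proves the first claim.

For the second, put $v=u-z$, so that $Bv=u^2$. Then

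$$\Big|\int zu^2\Big|=\Big|\int\tilde zu^2+(z-\tilde z,Bv)\Big|\le C\sqrt\eta\,\big([z]^2+\|v\|_B^2\big)+\|z-\tilde z\|_B\|v\|_B.$$

Taking expectations finishes the proof. ∎

On $S$, let $\psi_i$ be a $B$-orthonormal basis with $2u\psi_i=\lambda_iB\psi_i$. All $\lambda_i$ are less than one. The local weight of the soft modes is measured by

$$W(\mathbf r)=\sum_i\frac{\lambda_i^2}{1-\lambda_i}\,\psi_i(\mathbf r)^2\ge0.$$

**Lemma 5.** *In the scaling limit, $\mathbb E\,1_SW(\mathbf r)\to0$.*

*Proof.* We change variables from the noise to the field, as Parisi and Sourlas did [16]. We then shift the field uniformly, in the spirit of Wegner's estimate for random Schrödinger operators.

By uniqueness, the law of $u$ on $S$ has a density proportional to

$$\det H\ \exp\big[-\|Bu-u^2\|^2/(2\eta^2)\big]\qquad\text{on }\{H>0\},$$

where $u^2$ is projected on the retained modes. Each line $u+s$, with $s$ constant in space, meets this domain in a half-line. The density vanishes at its endpoint, because $\det H=0$ there, and it decays rapidly at infinity. Its derivative in $s$ thus integrates to zero:

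$$\mathbb E\,1_S\operatorname{tr}H^{-1}=\mathbb E\,1_S\Big[\frac{(w,u)}\eta-\frac{b(0)}{2\eta}\int w\Big].\tag{S6}$$

The integration is legitimate because the left integrand is positive and the right one is integrable by Lemma 4.

Now use $(1-\lambda)^{-1}=1+\lambda+\lambda^2/(1-\lambda)$ and $u=z+Ku^2$. These give

$$\operatorname{tr}H^{-1}=\operatorname{tr}K+\frac{2\operatorname{tr}K^2}n\int u+\int W,\qquad\frac{(w,u)}\eta=(w,Kw)+\frac1{\eta^2}\int zu^2.$$

The variable $(w,Kw)$ has mean $\operatorname{tr}K$ and variance $2\operatorname{tr}K^2\le Cn$. Also $\mathbb E|\int w|\le\sqrt n$. Insert these facts and Lemma 4 in (S6), divide by $n$, and use homogeneity:

$$\mathbb E\,1_SW(\mathbf r)\le C\Big(\sqrt\eta+\frac1{m\eta\sqrt n}\Big).$$

Finally, $m\eta\sqrt n=\Delta L\sqrt m\to\infty$. ∎

We will use $W$ as follows. Put $N(f)=(f,Hf)^{1/2}$ and fix $0<\kappa<1$. Split $f=f_1+f_2$ into modes with $\lambda_i\le\kappa$ and $\lambda_i>\kappa$. Cauchy–Schwarz gives

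$$\|f_1\|_B\le\frac{N(f)}{\sqrt{1-\kappa}},\qquad|f_2(\mathbf r)|\le\frac{N(f)}\kappa\sqrt{W(\mathbf r)}.\tag{S7}$$

## 4. Failure above the threshold

**Proposition 2.** *For every $\varepsilon>0$ and integer $J$ there is a smooth, compactly supported $g$ with $\frac12\|g\|^2\le I+\varepsilon$ and the following property. Let $g_1,\dots,g_j$, with $1\le j\le J$, be translates of $g$ whose mutual distances diverge. Then, in the scaling limit,*

$$P\Big(w\in S\ \text{ and }\ w+\eta^{-1}\sum_ig_i\in S\Big)\to0.$$

*Proof.* *Choice of the defect.* Take $\varphi_1\in\mathcal T$ with $\lambda_0(\varphi_1)=1$ and action less than $I+\varepsilon/2$. For small $\delta$ put $\varphi=(1-\delta)\varphi_1$. Choose $\psi\in\mathcal T$ with $\|\psi\|_{\mathcal E}=1$ and $2\int\varphi\psi^2\ge1-2\delta$. Then choose $g$ with

$$\|g-(B_0\varphi-\varphi^2+t\psi^2)\|\le\delta/(2J).$$

Since $\|\psi^2\|\le C$, we can fix $t\in(0,1)$ so that $\frac12\|g\|^2\le I+\varepsilon$ for all small $\delta$. Constants $C$ below may depend on $J$ and $\varphi_1$, but not on $\delta$.

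Let $\varphi^{(i)}$ and $\psi^{(i)}$ be the periodized translates corresponding to $g_i$. Put $\Phi=\sum\varphi^{(i)}$ and $\Psi=\sum(\psi^{(i)})^2$. Suppose both noises have stable states, $u$ and $u_1$. Below, $o(1)$ denotes convergence to zero in probability on this event.

*The trial state $u+\Phi$ is stable.* Apply Lemma 2 to $\Phi$, whose $L^2$ norm is bounded. In the limit, a horizontal test function overlaps at most one bump. A mirrored test function has width $O(\sqrt m)$ in $X$, so its contribution vanishes. Hence $\limsup\lambda(\Phi)\le1-\delta$.

Lemma 5 gives $\int|\Phi|W=o(1)$. With $\kappa=\delta/4$, (S7) then yields, uniformly in $f$,

$$2\int\Phi f^2\le\Big(\frac{1-\delta}{1-\delta/4}+o(1)\Big)N(f)^2\le\Big(1-\frac\delta2\Big)N(f)^2.$$

Since $u_1$ is stable too, the mean Hessian $\bar H=B-u_1-(u+\Phi)$ satisfies $\bar H\ge\frac\delta4H$.

*Comparison with $u_1$.* The difference $e=u_1-u-\Phi$ solves

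$$\bar He=t\Psi+\mathcal R,\qquad\mathcal R=\sum_ig_i-(B\Phi-\Phi^2+t\Psi)+2u\Phi.\tag{S8}$$

Lemma 4 and homogeneity give $\|u\Phi\|=o(1)$, so $\|\mathcal R\|\le\delta/2+o(1)$. The deterministic part of $\mathcal R$ is bounded in $L^1$. Lemmas 4 and 5 therefore give $\int|\mathcal R|\sqrt W=o(1)$. By (S7), $|(\mathcal R,e)|\le\delta N(e)$.

Stability of $u_1$, tested on each $\psi^{(i)}$, gives

$$(\Psi,e)\le j\Big[\frac12-\frac{1-2\delta}2\Big]+o(1)\le2J\delta.$$

Put $D=(e,\bar He)$, so that $N(e)^2\le4D/\delta$. Multiplying (S8) by $e$ gives $D\le2J\delta+2\sqrt{\delta D}$. Hence

$$D\le C\delta,\qquad N(e)\le C.$$

By (S7) again, $|(e,\Phi^2)|\le C$. Consequently

$$(\Phi,\bar H\Phi)=\|\Phi\|_B^2-\int(2u+2\Phi+e)\Phi^2\le C.$$

Finally multiply (S8) by $\Phi$ and apply Cauchy–Schwarz to the positive form $\bar H$:

$$\frac t4\le t(\Psi,\Phi)\le\sqrt{D\,(\Phi,\bar H\Phi)}+\|\mathcal R\|\,\|\Phi\|\le C\sqrt\delta.$$

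For small enough $\delta$ this is impossible. The probability of the event therefore tends to zero. ∎

We complete the argument by showing that, above the threshold, adding such a defect at a random place is statistically undetectable. The calculation is the law of large numbers for Derrida's random energy model.

Suppose $\eta^2\ln n\ge I+2\varepsilon$, and take $g$ from Proposition 2. Choose a grid of $n'\ge cn$ positions at which the translates of $g$ have disjoint supports. Add $g/\eta$ to the noise at a uniformly chosen position. The likelihood ratio of the new law to the old one is

$$\mathcal L=\frac1{n'}\sum_{i=1}^{n'}e^{a\xi_i-a^2/2},\qquad a=\|g\|/\eta,$$

with independent standard normal $\xi_i$.

For independent centered variables and $1\le\nu\le2$, one has $\mathbb E|\sum Z_i|^\nu\le2\sum\mathbb E|Z_i|^\nu$ [17]. Hence

$$\mathbb E|\mathcal L-1|^\nu\le C\exp\big[(\nu-1)(\nu a^2/2-\ln n')\big]\to0$$

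for $\nu>1$ close enough to one. The total variation distance between the two laws thus vanishes.

Add $J$ defects successively at independent positions, obtaining noises $w_0,\dots,w_J$. The mutual distances of the defects diverge in probability. Each event $\{w_i\in S\}$ has probability $P(S)+o(1)$. By Proposition 2 and the total variation bound, any two of these events intersect with probability $o(1)$. Therefore

$$(J+1)P(S)\le1+o(1).$$

Since $J$ is arbitrary, $P(S)\to0$. This proves the second assertion of Theorem 1.

## 5. The constant $I$

The equation $B_0U=U^2$ is the traveling-wave form of the Kadomtsev–Petviashvili I equation. It has the lump solution [18]

$$U=12\,\frac{3+X^2/4-Y^2}{(3+X^2/4+Y^2)^2}.$$

Set $(X/2,Y)=\sqrt{3s}\,(\cos\phi,\sin\phi)$. Then $U=4(1+s\cos2\phi)/(1+s)^2$ and $dX\,dY=3\,ds\,d\phi$. Integration gives

$$\|U\|_{\mathcal E}^2=\int U^3=96\pi,\qquad\int U^4=\frac{1344\pi}5.$$

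The ratio $\int f^3/\|f\|_{\mathcal E}^3$ is maximized by a ground state of this equation [19], and the lump is the unique ground state up to translation [20]. The norm of a symmetric trilinear form on a Hilbert space equals its supremum on the diagonal [21]. Together these results give

$$\lambda_0(\varphi)\le2\|\varphi\|_{\mathcal E}/\|U\|_{\mathcal E},$$

with equality at $\varphi=U/2$.

The profile $U/2$ is therefore marginal, and its forcing is $U^2/4$. Thus $I\le\int U^4/32=42\pi/5$.

Conversely, a marginal profile $\varphi$ with forcing $g$ has $(g,\varphi)\ge\frac12\|\varphi\|_{\mathcal E}^2$. Hence $\|g\|\ge\|\varphi\|_{\mathcal E}/2\ge\|U\|_{\mathcal E}/4$, and $I\ge3\pi$. This completes the proof of Theorem 1. ∎

## 6. The correlation functions

Under the hypotheses of Theorem 2, each replica is stable with probability tending to one. Lemma 4 and homogeneity give $\mathbb E\,1_S|u(\mathbf r)-z(\mathbf r)|^2\le C\eta^3$. We may therefore replace $u/\eta$ by the Gaussian field $z/\eta$ at any two points. Its covariance is $n^{-1}\sum_{\mathbf k}b^{-2}e^{i\mathbf k\cdot\mathbf r}$.

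By (S2), modes with $b>\Lambda^2$ contribute $O(1/\Lambda)$. The remaining horizontal modes with $|k_Y|<1/R$, and their mirror images, contribute $O(\Lambda^2/R)+o(1)$. Remove these contributions with a smooth cutoff and apply Poisson summation. Then let $R$, and afterwards $\Lambda$, tend to infinity. The horizontal contribution converges to

$$\int\frac{d^2k}{(2\pi)^2}\frac{e^{i\mathbf k\cdot\mathbf r}}{b_0^2}=\frac{\rho(X,Y)}{4\pi}.$$

To evaluate the integral we wrote $b_0=4(k_X^2+\beta^2)/k_Y^2$ and used

$$\int\frac{dk_X}{2\pi}\frac{e^{ik_XX}}{(k_X^2+\beta^2)^2}=\frac{(1+\beta|X|)e^{-\beta|X|}}{4\beta^3}.$$

The vertical contribution is the mirror expression, evaluated at $(Y\sqrt m,X/\sqrt m)$. With the smooth cutoff in place it decays rapidly, so it vanishes in the limit when $X\ne0$. At $\mathbf r=0$ each sector contributes $1/(8\pi)$. The limiting variance of $z/\eta$ is thus $1/(4\pi)$, and its correlation coefficient is $\rho$.

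The common noise $h^0$ cancels from $z^a-z^b$. Asymptotically, $\ell$ equals $\alpha$ times the standard deviation of $m(z^a-z^b)$. The difference $ab$ at $\mathbf r$ has correlations $\rho$, $\rho/2$ and $0$ with the differences $ab$, $ac$ and $cd$ at the origin.

For standard normal variables $\xi,\xi'$ with correlation $\rho$, Mehler's expansion shows that the covariance of $\theta(\alpha-|\xi|)$ and $\theta(\alpha-|\xi'|)$ is $F(\rho)$. Indeed, the odd Hermite coefficients vanish, and

$$\mathbb E\,\theta(\alpha-|\xi|)\,\mathrm{He}_{2j}(\xi)=-\sqrt{2/\pi}\,e^{-\alpha^2/2}\,\mathrm{He}_{2j-1}(\alpha).$$

Substitution in the definitions of the correlators proves Theorem 2. ∎

## 7. The yield point

Take $m_0$ to be the constant $c$ of Proposition 1 for $\varepsilon=I/2$. Under the hypotheses of Theorem 3, the point $m=am_*$ is in the scaling limit for each fixed $a>0$. There

$$\eta^2=\frac{a^{-5/2}I}{\ln(L^2\Delta^{6/5})},\qquad\eta^2\ln n\to a^{-5/2}I.$$

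For $a<1$, Theorem 1 gives $m_Y\ge am_*$ with probability tending to one.

For $a>1$, choose $0<\varepsilon<(1-a^{-5/2})I$. The quantity $\eta^2\ln n$ decreases with $m$ in the range considered, so Proposition 1 applies throughout $[am_*,c(\varepsilon)]$. Cover this range by intervals of ratio $1+\delta$. The probabilities of failure sum to at most

$$\sum_{i\ge0}\exp\Big[-\frac{\varepsilon(1+\delta)^{5i/2}}{4\,\eta(am_*)^2}\Big]\to0.$$

On the remaining range $[c(\varepsilon),m_0]$ we have $\eta^2\ln n\to0$ uniformly. A bounded number of applications of Proposition 1 with $\varepsilon=I/2$ covers it. Hence $m_Y\le am_*$ with probability tending to one, which proves Theorem 3. ∎
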